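\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{statement}[thm]{}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cext}{\widehat{\mathrm{Ext}}{}}
\newcommand{\arc}{\mathsf{(ARC)}}
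\newcommand{\sac}{\mathsf{(SAC)}}
\numberwithin{equation}{section}

\begin{document}
\baselineskip=15pt
\title[The Auslander-Reiten conjecture beyond normal rings]{Auslander-Reiten duality and the Auslander-Reiten conjecture beyond normal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Auslander-Reiten duality theorem of Celikbas and Takahashi to arbitrary finitely generated coefficient modules over local rings with a dualizing complex, and obtain a criterion for finite projective dimension.
We prove the Auslander-Reiten conjecture for all seminormal rings, for all rings defined by monomials, and for modules with bounded Betti numbers over any commutative Noetherian local ring.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Auslander-Reiten conjecture} \cite{AR}, in its commutative form, predicts that every commutative Noetherian ring $R$ has the following property.
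\begin{quote}
\begin{enumerate}
\item[$\arc$]
Each finitely generated $R$-module $M$ with $\Ext^{>0}_R(M,M\oplus R)=0$ is projective.
\end{enumerate}
\end{quote}
A counterexample to the original conjecture for Artin algebras has recently been given \cite{O}, but that algebra is not commutative.
On the positive side, Auslander, Ding and Solberg \cite{ADS} established $\arc$ for complete intersections.
Work of Huneke and Leuschke \cite{HL}, Araya \cite{A}, and Kimura, Otake and Takahashi \cite{KOT} on Cohen-Macaulay normal rings led to Kimura's theorem \cite{K} that every normal ring satisfies $\arc$.
Lyle \cite{L} has since settled the case of graded modules over positively graded reduced Gorenstein algebras over a field.

Araya's argument rests on Auslander-Reiten duality.
Celikbas and Takahashi \cite[Theorem 1.1]{CT} carried this duality over to Cohen-Macaulay local rings, for maximal Cohen-Macaulay coefficient modules that are locally free on the punctured spectrum.
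Sadeghi and Takahashi \cite{ST} later gave two further generalizations.

Our first theorem drops the Cohen-Macaulay hypotheses on both the ring and the module, and replaces local freeness by a necessary and sufficient condition.

\begin{thm}\label{A}
Let $(R,\m,k)$ be a $d$-dimensional local ring with a dualizing complex $D$, normalized by $\Ext^d_R(k,D)\ne0$.
Let $X$ be a totally reflexive $R$-module and $M$ a finitely generated $R$-module.
Then there is a convergent spectral sequence
$$
E_2^{p,q}=\HH^p_\m(\cext^q_R(X,M))\ \Longrightarrow\ \cext_R^{(d-1)-(p+q)}(X^\ast,M^\dag)^\vee,
$$
where $(-)^\ast$, $(-)^\dag$ and $(-)^\vee$ denote the duals with respect to $R$, $D$ and $\mathrm{E}_R(k)$.
Moreover, one has
$$
\cext^i_R(X,M)\cong\cext_R^{(d-1)-i}(X^\ast,M^\dag)^\vee
$$
for all integers $i$ if and only if every $\cext^i_R(X,M)$ has finite length.
\end{thm}

This is a formal consequence of local duality.
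Its proof applies to any complex of finitely generated free modules, and together with a trace argument it gives the following extension of Araya's theorem.

\begin{thm}\label{B}
Let $R$ be a local ring of depth $t\ge2$, and let $M$ be a nonzero finitely generated $R$-module that is locally free on the punctured spectrum.
Set $c=\max\{0,t-\depth M\}$, and assume that
$$
\Ext^{t-1}_R(M,M)=0\quad\text{and}\quad\Ext^i_R(M,R)=0\ \text{ for }t\le i\le t+c.
$$
If $R$ is Cohen-Macaulay, or $R$ contains $\QQ$, or $\Ext_R^{t+c+1}(M,R)=0$, then $\pd_RM\le t-2$.
\end{thm}

\noindent
The last assumption cannot be deleted; see Example \ref{wild}.

Our main result establishes the conjecture in three further cases.

\begin{thm}\label{C}
Let $R$ be a commutative Noetherian ring, and let $M$ be a finitely generated $R$-module with $\Ext^{>0}_R(M,M\oplus R)=0$.
Then $M$ is projective in each of the following cases.
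\begin{enumerate}[\rm(1)]
\item
$R$ is seminormal.
\item
$R$ is the quotient of a polynomial ring over a field by a monomial ideal, or a localization of such a ring.
\item
$R$ is local and $M$ has bounded Betti numbers.
\end{enumerate}
\end{thm}

Part (1) extends Kimura's theorem from normal to seminormal rings.
These need not satisfy Serre's condition $(S_2)$, nor be Gorenstein in codimension one, and they include all $F$-injective rings \cite{DM}.
Only finitely many Ext modules are needed when the dimension is finite; see Theorem \ref{semi}.
In part (2) the ring need not be reduced and the module need not be graded.
Part (3) puts no condition on the local ring.
Modules with bounded Betti numbers were singled out in \cite[\S4]{CT}; the difficulty is that they need not be eventually periodic \cite{GP}.

Theorems \ref{A} and \ref{B} are proved in Section 3, and Theorem \ref{C} in Sections 4 and 5.
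We do not settle the conjecture for arbitrary commutative rings, and we close with a description of what is left.

\section{Basic definitions}

Here we fix notation and collect the standard facts on which the proofs depend.

\begin{statement}
Rings are commutative and Noetherian.
Modules are finitely generated, apart from injective modules, localizations, Matlis duals and local cohomology modules.
For a local ring $(R,\m,k)$ we put $U_R=\Spec R\setminus\{\m\}$, $(-)^\ast=\Hom_R(-,R)$ and $(-)^\vee=\Hom_R(-,\mathrm{E}_R(k))$.
We write $\ell(-)$ for length, $\Omega^iM$ for the $i$-th syzygy in a minimal free resolution of $M$, and $\beta_i(M)$ for the $i$-th Betti number.
The zero module has infinite depth.
\end{statement}

\begin{statement}\label{shift}
Let $R$ be a local ring and $M$ a nonzero $R$-module.
\begin{enumerate}[(1)]
\item
If $\pd_RM=n<\infty$, then $\Ext^n_R(M,N)\ne0$ for every module $N\ne0$.
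\item
Let $0\to L\to F\to M\to0$ be exact with $F$ free, and let $j\ge1$.
Since $\Ext^{j+1}_R(M,L)\cong\Ext^j_R(L,L)$, there is an exact sequence
$$
\Ext^j_R(M,F)\to\Ext^j_R(M,M)\to\Ext^j_R(L,L)\to\Ext^{j+1}_R(M,F).
$$
\item
If $R$ is a complete intersection and $\Ext^2_R(M,M)=0$, then $\pd_RM<\infty$; see \cite[(1.8)]{ADS} or \cite[Theorem 4.2]{AB}.
\end{enumerate}
\end{statement}

\begin{statement}\label{tate}
A module $X$ is \emph{totally reflexive} if $X\cong\Coker(T_1\to T_0)$ for a complex $T$ of finitely generated free modules such that $T$ and $T^\ast$ are exact.
Such a $T$ is a \emph{complete resolution} of $X$.
The \emph{Tate cohomology} with coefficients in a bounded complex $N$ is $\cext^i_R(X,N)=\HH^i(\Hom_R(T,N))$.
The complex with $(T_{-1-j})^\ast$ in homological degree $j$ is a complete resolution of $X^\ast$, so that
$$
\cext^i_R(X^\ast,N)\cong\HH^{i+1}(T\otimes_RN).
$$
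\end{statement}

\begin{statement}\label{ld}
Let $R$ be local of dimension $d$.
We denote by $\check C$ the \v{C}ech complex on a system of parameters.
It consists of flat modules in degrees $0,\dots,d$, and $\HH^i(\check C\otimes_RN)=\HH^i_\m(N)$.
A dualizing complex $D$ is taken to be a bounded complex of injective modules with $\Ext^d_R(k,D)\ne0$, and we put $N^\dag=\Hom_R(N,D)$.
Local duality \cite[V.6.2]{H} is an isomorphism
$$
\check C\otimes_RN\cong(N^\dag)^\vee[-d]
$$
in the bounded derived category.
If $R$ is Cohen-Macaulay with canonical module $\omega$ and $N$ is maximal Cohen-Macaulay, then $N^\dag$ is quasi-isomorphic to $\Hom_R(N,\omega)$.
\end{statement}

\begin{statement}\label{trace}
Let $t\ge2$, and let $M$ be locally free on $U_R$.
The functor $\HH^t_\m(-)$ is the $(t-1)$-st cohomology of the associated sheaf on $U_R$.
Thus the trace of endomorphisms of a locally free sheaf induces a map
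$$
\tr\colon\HH^t_\m(\End_R(M))\to\HH^t_\m(R).
$$
For $f\in M^\ast$ and $x\in M$, the endomorphism $y\mapsto f(y)x$ has trace $f(x)$ on $U_R$.
\end{statement}

\begin{statement}\label{sn}
A ring $R$ with total quotient ring $Q$ is \emph{seminormal} if it is reduced and contains every $a\in Q$ with $a^2,a^3\in R$.
Localizations of seminormal rings are seminormal \cite{Sw}, and so are completions of excellent seminormal local rings \cite{GT}.
\end{statement}

\section{Auslander-Reiten duality over arbitrary local rings}

Throughout this section $(R,\m,k)$ is a local ring of dimension $d$.
The closest predecessor of Theorem \ref{B} is the following result \cite[Proposition 2.8]{K}.
Recall that $M$ is \emph{$r$-torsionfree} if $\Ext^i_R(\mathrm{Tr}\,M,R)=0$ for $1\le i\le r$, where $\mathrm{Tr}$ is the Auslander transpose.

\begin{thm}[Kimura]\label{Kim}
Let $t=\depth R\ge2$ and $0\le r\le2t+1$.
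Let $M$ be an $r$-torsionfree module that is locally free on $U_R$.
If $\Ext^{t-1}_R(M,M)=0$ and $\Ext^i_R(M,R)=0$ for $1\le i\le2t+1-r$, then $M$ is free.
\end{thm}

For $r\le t$, Theorem \ref{B} weakens $r$-torsionfreeness to $\depth M\ge r$.
It also obtains finite projective dimension with no hypothesis on $\Ext^i_R(M,R)$ for $i<t$.
We shall not use Theorem \ref{Kim}.
Our starting point is the general form of the duality.

\begin{thm}\label{dual}
Let $T$ be any complex of finitely generated free $R$-modules, and let $N$ be an $R$-module.
There is a convergent spectral sequence
$$
E_2^{p,q}=\HH^p_\m(\HH^q(\Hom_R(T,N)))\ \Longrightarrow\ H^{p+q}=\HH^{p+q}(\Hom_R(T,\check C\otimes_RN)).
$$
If $R$ has a dualizing complex, then $H^n\cong\HH^{d-n}(T\otimes_RN^\dag)^\vee$ for all $n$.
\end{thm}

\begin{proof}
We have $\Hom_R(T,\check C\otimes_RN)\cong\check C\otimes_R\Hom_R(T,N)$.
The filtration by the degree in $\check C$ is finite and each $\check C^p$ is flat, which gives the spectral sequence.

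The functor $\Hom_R(T,-)$ sends bounded exact complexes to exact complexes, by induction on their length.
Hence it preserves isomorphisms in the bounded derived category.
By \ref{ld} and adjunction,
$$
\Hom_R(T,\check C\otimes_RN)\cong\Hom_R(T,(N^\dag)^\vee)[-d]\cong(T\otimes_RN^\dag)^\vee[-d].
$$
Taking cohomology proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{dual} to a complete resolution of $X$.
By \ref{tate} we have $\HH^{d-n}(T\otimes_RM^\dag)\cong\cext^{(d-1)-n}_R(X^\ast,M^\dag)$, so the abutment is as stated.
If every $\cext^q_R(X,M)$ has finite length, then $E_2^{p,q}=0$ for $p\ne0$, and the isomorphisms follow.
Conversely, $\cext^i_R(X,M)$ is Noetherian and $\cext_R^{(d-1)-i}(X^\ast,M^\dag)^\vee$ is Artinian.
If they are isomorphic, they have finite length.
\end{proof}

For an ordinary free resolution we obtain the following.
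Given $x\in M$, let $e_x\colon\Hom_R(M,N)\to N$ be evaluation at $x$.

\begin{cor}\label{four}
Let $M$ be locally free on $U_R$, and let $\depth N\ge t\ge2$.
Then there is an exact sequence
$$
0\to\Ext^{t-1}_R(M,N)\to\HH^t_\m(\Hom_R(M,N))\xrightarrow{\theta_N}\Hom_R(M,\HH^t_\m(N))\to\Ext^t_R(M,N),
$$
where $\theta_N(\xi)(x)=\HH^t_\m(e_x)(\xi)$.
\end{cor}

\begin{proof}
Let $T$ in Theorem \ref{dual} be a free resolution of $M$.
For $q>0$ the module $\Ext^q_R(M,N)$ has finite length, so $E_2^{p,q}=0$ unless $p=0$ or $q=0$.
Thus there is an exact sequence
$$
H^{t-1}\to E_2^{0,t-1}\to E_2^{t,0}\to H^t\to E_2^{0,t}.
$$
The complex $\check C\otimes_RN$ has no cohomology below degree $t$.
Hence $H^{t-1}=0$ and $H^t\cong\Hom_R(M,\HH^t_\m(N))$.
The edge map sends the class of a cocycle $\xi\in\check C^t\otimes_R\Hom_R(M,N)=\Hom_R(M,\check C^t\otimes_RN)$ to the homomorphism $x\mapsto[\xi(x)]$, so it is $\theta_N$.
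\end{proof}

Huneke and Leuschke \cite{HL} used the trace of the identity, which requires the rank to be invertible.
The next proof produces a class whose trace is nonzero in every characteristic.

\begin{prop}\label{core}
Let $t=\depth R\ge2$, and let $M$ be locally free on $U_R$ with $\depth M\ge t$.
Let $\pi\colon R^b\to M$ be a minimal free cover.
If $\Ext^{t-1}_R(M,M)=0=\Ext^t_R(M,R)$, then $\HH^t_\m(\pi)$ is injective.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_b$ be the images in $M$ of the standard basis.
Suppose that the kernel of $\HH^t_\m(\pi)$ is nonzero.
Being $\m$-torsion, it contains a nonzero element $z=(z_1,\dots,z_b)\in\HH^t_\m(R)^b$ with $\m z=0$.
We may assume $z_1\ne0$.
Define $\lambda\colon M\to k$ by $\lambda(x_1)=1$ and $\lambda(x_j)=0$ for $j>1$.

By Corollary \ref{four}, $\theta_R$ is surjective and $\theta_M$ is injective.
Choose $\xi_j\in\HH^t_\m(M^\ast)$ with $\theta_R(\xi_j)(y)=\lambda(y)z_j$ for all $y\in M$.
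Let $u_j\colon M^\ast\to\End_R(M)$ send $f$ to the map $y\mapsto f(y)x_j$, and set
$$
\eta=\textstyle\sum_j\HH^t_\m(u_j)(\xi_j)\in\HH^t_\m(\End_R(M)).
$$
For $y\in M$ we have $\theta_M(\eta)(y)=\HH^t_\m(\pi)(\lambda(y)z)=0$.
Hence $\eta=0$.
However, \ref{trace} gives
$$
\tr(\eta)=\textstyle\sum_j\HH^t_\m(e_{x_j})(\xi_j)=\sum_j\lambda(x_j)z_j=z_1\ne0,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Set $N=\Omega^cM$ and $Y=\Omega^{c+1}M$.
Both are locally free on $U_R$ and have depth at least $t$.
Since $\Ext^t_R(\Omega^jM,R)=0$ for $0\le j\le c$, repeated use of \ref{shift}(2) gives
$$
\Ext^{t-1}_R(N,N)=0=\Ext^{t-1}_R(Y,Y).
$$
Proposition \ref{core} applies to $N$.
As $\HH^{t-1}_\m(N)=0$, it shows that $\HH^t_\m(Y)=0$, that is, $\depth Y>t$.
We claim that $Y=0$.

If $R$ is Cohen-Macaulay, this is clear because $t=d$.

Suppose that $\QQ\subseteq R$.
The space $U_R$ is connected since $t\ge2$, so $Y$ has a constant rank $r$ on it.
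Multiplication by $r$ on $\HH^t_\m(R)\ne0$ factors through $\HH^t_\m(\End_R(Y))$ by \ref{trace}, and the latter module is zero by Corollary \ref{four}.
Hence $r=0$.
Then $Y$ has finite length and positive depth, so $Y=0$.

Suppose that $\Ext^{t+c+1}_R(M,R)=0$, that is, $\Ext^t_R(Y,R)=0$.
By Proposition \ref{core}, $\HH^t_\m(R)^{\beta_0(Y)}$ embeds in $\HH^t_\m(Y)=0$.
Again $Y=0$.

Thus $\pd_RM\le c\le t$.
The values $t$ and $t-1$ are excluded by \ref{shift}(1).
\end{proof}

In particular, let $R$ be Cohen-Macaulay with $d\ge2$, and let $M$ be maximal Cohen-Macaulay and locally free on $U_R$.
Then $M$ is free once the two modules $\Ext^{d-1}_R(M,M)$ and $\Ext^d_R(M,R)$ vanish.
Over other rings one more Ext module can be necessary.
To see this we use invariants of a wild cyclic action, whose depth was studied by Fogarty \cite{F}.

\begin{eg}\label{wild}
Let $k$ be a field of characteristic $p>0$, and let $S=k[[x_1,\dots,x_n]]$ with $n\ge3$.
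The automorphism $\sigma(x_i)=x_i/(1+x_i)$ generates a group $G$ of order $p$.
The ring $R=S^G$ is a normal local domain over which $S$ is finite.
For $0<j<p$, the elements $\sigma^j(x_i)-x_i$ generate $(x_1^2,\dots,x_n^2)$.
Hence $U_S\to U_R$ is an \'etale Galois cover.
The Hochschild-Serre spectral sequence embeds $\HH^1(G,S)$ in $\HH^1(U_R,\mathcal O)=\HH^2_\m(R)$.
As $k$ is a direct summand of the $G$-module $S$, we have $\HH^1(G,S)\ne0$.
Therefore $t=\depth R=2$.

The trace form $S\to S^\ast$ and the natural map $\bigoplus_{g\in G}Sg\to\End_R(S)$ are isomorphisms on $U_R$ between modules of depth at least two, so they are isomorphisms.
Since $\depth_RS\ge3$, Corollary \ref{four} gives $\Ext^1_R(S,R\oplus S)=0$.
Also $\pd_RS=\infty$, by the Auslander-Buchsbaum formula.

Dualizing a free resolution $P$ of $S^\ast$ gives an exact sequence
$$
0\to S\to P_0^\ast\to P_1^\ast\to P_2^\ast.
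$$
For $j=1,2,3$, let $M_j$ be the cokernel of the map into $P_{j-1}^\ast$.
It is locally free on $U_R$, has infinite projective dimension, and has depth at least $3-j$.
Splicing with a free resolution of $S$ and dualizing, we find
$$
\Ext^i_R(M_j,R)=0\quad\text{for }1\le i\le j+1.
$$
By \ref{shift}(2), $\Ext^1_R(M_j,M_j)\cong\Ext^1_R(S,S)=0$.
The number $c$ attached to $M_j$ is at most $j-1$, and Theorem \ref{B} forces equality.
So for $t=2$ and each $c\in\{0,1,2\}$, the last assumption of Theorem \ref{B} is needed.
The module $M_3$ also shows that, for $t=2$ and $r=0$, the bound $2t+1$ in Theorem \ref{Kim} cannot be lowered.
\end{eg}

\section{On the conjecture of Auslander and Reiten over seminormal rings}

By Theorem \ref{B}, or already by Theorem \ref{Kim}, a counterexample to the conjecture localizes to one over a local ring of depth at most one.
A normal local ring of such depth is regular, and this is how \cite{K} treats normal rings.
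A seminormal local ring of depth one can have any positive dimension, and it is the subject of the next proposition.
Fiber products of normal local rings of positive dimension over a common residue field are examples of such rings; vanishing of Ext over fiber products was studied by Nasseh and Sather-Wagstaff \cite{NS}.
Our argument needs no decomposition of the maximal ideal.

\begin{prop}\label{one}
Let $(R,\m,k)$ be a seminormal local ring of depth one and dimension $d$.
Assume that there is an $R$-module $M$ of infinite projective dimension such that $\Ext^i_R(M,R)=0$ for $3\le i\le\min\{5,2d+1\}$.
Then $R$ is a one-dimensional hypersurface.
\end{prop}

\begin{proof}
Let $Q$ be the total quotient ring of $R$, and set $B=R:_Q\m$.
Then $B/R\cong\Ext^1_R(k,R)$ is a $k$-vector space of dimension $r\ge1$.
The ring $R$ is not regular, so $\m$ is not invertible and $\m B=\m$.
Thus $B=\m:_Q\m$ is a module-finite $R$-algebra having $\m$ as an ideal.
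If $b\in B$ and $b^2\in\m$, then $b^3\in\m$ as well.
Seminormality gives $b\in R$, whence $b\in\m$.
Therefore $B/\m$ is reduced, and so it is a product of fields.
Its dimension over $k$ is $r+1$.

Let $F$ be a minimal free resolution of $M$, and put $N_i=\Omega^iM$ and $\beta_i=\beta_i(M)>0$.
For $i\ge2$ the module $N_i=\Ker(F_{i-1}\to F_{i-2})$ lies in $\m F_{i-1}$.
Hence $BN_i$ lies in $\m F_{i-1}$ and is killed by the differential.
So $N_i$ is a $B$-module.

\smallskip
\emph{Claim. If $i\ge2$ and $\Ext^{i+1}_R(M,R)=0$, then $r=1$ and $N_i$ is projective over $B$.}
\smallskip

Write $N=N_i$.
Since $B\subseteq Q$, every $R$-linear map $N\to B$ is $B$-linear.
As $\Ext^1_R(N,R)=0$, the composition
$$
\Hom_B(N,B)\xrightarrow{\ \alpha\ }\Hom_B(N,B/\m)\xrightarrow{\ \gamma\ }\Hom_R(N,B/R)
$$
is surjective.
Because $B/\m$ is a product of fields, the middle term has dimension $\dim_kN/\m N=\beta_i$ over $k$.
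The last term has dimension $r\beta_i$.
It follows that $r=1$, that $\gamma$ is bijective, and that $\alpha$ is surjective.

Let $\n$ be a maximal ideal of $B$, and put $\mu=\dim_{B/\n}N/\n N$.
The field $B/\n$ is a direct factor of $B/\m$, so a surjection $N\to(B/\n)^\mu$ lifts to a map $N\to B^\mu$.
Its localization $N_\n\to B_\n^\mu$ is surjective by Nakayama's lemma.
It is then bijective, since $N_\n$ is generated by $\mu$ elements.
This proves the claim.

\smallskip
Taking $i=2$ gives $r=1$.
If $d=1$, this says that $R$ is Gorenstein, so that $\Ext^{>1}_R(M,R)=0$.
Hence, for every $d$, the claim applies to $i=2,3,4$.

For $i=2,3$, extend the minimal cover $R^{\beta_i}\to N_i$ to a $B$-linear surjection $B^{\beta_i}\to N_i$, and let $L_i$ be its kernel.
Then $L_i$ is a direct summand of $B^{\beta_i}$.
The module $N_{i+1}=L_i\cap R^{\beta_i}$ is contained in $\m R^{\beta_i}=\m B^{\beta_i}$.
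Therefore
$$
N_{i+1}=L_i\cap\m B^{\beta_i}=\m L_i\qquad(i=2,3).
$$
In particular $B^{\beta_3}\cong\m L_2\oplus L_3$.
So for each maximal ideal $\n$ of $B$, one of the free $B_\n$-modules $(L_2)_\n$ and $(L_3)_\n$ is nonzero.
Thus $\m B_\n$ is a direct summand of $(N_3)_\n$ or of $(N_4)_\n$, and hence is free.

The ideal $\m$ of $B$ is therefore locally free, and it contains a nonzerodivisor.
Since $B$ is semilocal, $\m=xB$ for a nonzerodivisor $x\in\m$.
Then $\m^2=x\m$, so $d=1$.
Moreover $\m/\m^2\cong B/\m$ has dimension two.
A one-dimensional Cohen-Macaulay local ring of embedding dimension two is a hypersurface.
\end{proof}

We can now prove a form of Theorem \ref{C}(1) that involves finitely many Ext modules.
The ranges are those that Kimura \cite{K} uses for rings that satisfy $(S_2)$ and are complete intersections in codimension one.

\begin{thm}\label{semi}
Let $R$ be a ring of finite dimension $d$.
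Assume that $R_\p$ is seminormal or a complete intersection for every prime ideal $\p$ with $\depth R_\p\le1$.
Let $M$ be an $R$-module such that:
\begin{enumerate}[\rm(1)]
\item
$\Ext^i_R(M,R)=0$ for $1\le i\le2d+1$,
\item
$\Ext^j_R(M,M)=0$ for $1\le j\le\max\{2,d-1\}$.
\end{enumerate}
Then $M$ is projective.
\end{thm}

\begin{proof}
Suppose not, and localize at a minimal element of the nonfree locus of $M$.
The hypotheses persist, so we may assume that $R$ is local and that $M$ is nonfree but locally free on $U_R$.
By (1) and \ref{shift}(1) we have $\pd_RM=\infty$.

Put $t=\depth R$.
If $t\ge2$, then Theorem \ref{B} gives a contradiction, because $t+c+1\le2d+1$ and $t-1\le d-1$.
So $t\le1$.
A seminormal local ring of depth zero is a field, and in depth one Proposition \ref{one} applies.
Hence $R$ is a complete intersection in all cases.
As $\Ext^2_R(M,M)=0$, this contradicts \ref{shift}(3).
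\end{proof}

Theorem \ref{C}(1) follows by applying Theorem \ref{semi} to the local rings of $R$.
The number $2$ in condition (2) is needed: over the seminormal ring $R=k[[x,y]]/(xy)$, the nonfree module $M=R/(x)$ has $\Ext^{>0}_R(M,R)=0=\Ext^1_R(M,M)$.

Lifting modules, as in \cite{ADS,HL}, carries the result over to many nonreduced rings.

\begin{cor}\label{deform}
Let $R$ be a local ring whose completion is isomorphic to $S/(\boldsymbol f)$, where $S$ is a complete seminormal local ring and $\boldsymbol f$ is an $S$-regular sequence.
Then $R$ satisfies $\arc$.
\end{cor}

\begin{proof}
We may assume $R=S/(\boldsymbol f)$.
Let $\Ext^{>0}_R(M,M\oplus R)=0$.
Since $S$ is complete and $\Ext^2_R(M,M)=0$, by \cite[(1.7)]{ADS} there is an $S$-module $L$ on which $\boldsymbol f$ is regular and such that $L/\boldsymbol fL\cong M$.
For $i>0$ we have
$$
\Ext^i_S(L,(L\oplus S)/\boldsymbol f(L\oplus S))\cong\Ext^i_R(M,M\oplus R)=0.
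$$
Removing the members of $\boldsymbol f$ one at a time with Nakayama's lemma, we get $\Ext^{>0}_S(L,L\oplus S)=0$.
By Theorem \ref{semi} the $S$-module $L$ is free, so $M$ is free over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $A$ be the quotient of a polynomial ring over a field $k$ by a monomial ideal.
It suffices to show that each local ring of $A$ satisfies $\arc$.
By polarization \cite[Lemma 4.2.16]{BH}, $A$ is the quotient of a Stanley-Reisner ring $k[\Delta]$ by a regular sequence.

We recall why $k[\Delta]$ is seminormal.
It is the ring of families $(a_\sigma)\in\prod_\sigma k[\sigma]$, indexed by the facets of $\Delta$, such that $a_\sigma$ and $a_\tau$ have the same image in the polynomial ring $k[\sigma\cap\tau]$ for all $\sigma,\tau$.
Let $a$ be an element of the total quotient ring with $a^2,a^3\in k[\Delta]$.
Each component $a_\sigma$ lies in $k[\sigma]$ by normality.
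The images of $a_\sigma$ and $a_\tau$ in the domain $k[\sigma\cap\tau]$ have equal squares and equal cubes, so they are equal.
Hence $a\in k[\Delta]$.

By \ref{sn} the completed local rings of $k[\Delta]$ are seminormal, and Corollary \ref{deform} applies.
\end{proof}

\section{Bounded Betti numbers and further remarks}

Christensen and Holm \cite[2.4]{CH} asked whether the vanishing of $\Ext^{>0}_R(M,R)$ and $\Ext^{\gg0}_R(M,M)$ implies that of $\Ext^{>0}_R(M,M)$.
The assertion that it does is the condition $\sac$ of \cite{CT}, which was studied further in \cite{DKS}.
Schulz's noncommutative counterexample \cite{Sch} has bounded Betti numbers and a nonzero first self-extension.
We show that, for bounded Betti numbers over a commutative local ring, any failure must likewise be visible in low degrees.
Theorem \ref{C}(3) is a special case.

\begin{thm}\label{betti}
Let $R$ be a local ring of dimension $d$, and let $M$ be a nonfree $R$-module such that:
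\begin{enumerate}[\rm(1)]
\item
$\Ext^{>0}_R(M,R)=0$,
\item
$\Ext^i_R(M,M)=0$ for $1\le i\le d+1$ and for all $i\gg0$.
\end{enumerate}
Then $\beta_a(M)+\beta_{a+1}(M)+\dots+\beta_{a+d+2}(M)$ tends to infinity with $a$.
\end{thm}

The idea comes from Voigt's lemma that modules without self-extensions have open orbits in module varieties; see \cite{G}.
We use a Koszul complex to handle positive dimension.
To handle mixed characteristic we use Witt coordinates, in the manner of Greenberg \cite{Gr}.

\begin{lem}\label{top}
Let $R$ be a complete local ring with perfect residue field $k$, let $P$ be an $R$-module of finite length, and let $e\ge0$.
Then $P$ carries a Noetherian topology with the following property.
Whenever $L,L'$ are $R$-modules of length at most $e$, $\varphi\in\Hom_R(L,L')$, and $\psi\colon P\to\Hom_R(L,L')$ is $R$-linear, the function
$$
y\longmapsto\ell(\im(\varphi+\psi(y)))
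$$
is lower semicontinuous on $P$.
\end{lem}

\begin{proof}
Put $V=k$ if $k$ has characteristic zero, and let $V$ be the ring of Witt vectors of $k$ if $k$ has characteristic $p>0$.
By Cohen's theorem there is a local homomorphism $V\to R$ inducing an isomorphism of residue fields.
So lengths over $R$ and over $V$ agree.
Fix a $V$-linear surjection $V^s\to P$.
It is enough to construct a Noetherian topology on $V^s$ for which the pullbacks of the functions in question are lower semicontinuous, and to give $P$ the quotient topology.

If $V=k$, take the Zariski topology.
The function is then the rank of a matrix with polynomial entries.

Otherwise, identify $(V/p^{e+1}V)^s$ with $k^{s(e+1)}$ by Witt coordinates, and pull the Zariski topology back to $V^s$.
Write $L'$ as the cokernel of a $v\times v$ matrix $\Theta$ over $V$.
After choosing generators of $L$, the map $\varphi+\psi(y)$ lifts to a matrix $\Lambda(y)$ whose entries are polynomials over $V$ in $y\in V^s$.
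The length of $\Coker(\varphi+\psi(y))$ is at most $e$, and it equals the least valuation of a $v\times v$ minor of $(\Theta\mid\Lambda(y))$.
For $0\le j\le e$, it exceeds $j$ exactly when all these minors vanish modulo $p^{j+1}$.
Addition and multiplication of Witt vectors are given by polynomials, so this is a closed condition.
Thus the length of the cokernel is upper semicontinuous, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
There is a flat local extension $R'$ of $R$ that is complete, has maximal ideal $\m R'$, and has algebraically closed residue field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}.
Passing to it changes neither the hypotheses nor the Betti numbers.
So we may assume that $R$ is complete and $k$ is perfect.

Let $F$ be a minimal free resolution of $M$.
By (1) and \ref{shift}(1), every $F_a$ is nonzero.
Let $F^a$ be the minimal resolution of $\Omega^aM$ given by $F^a_i=F_{a+i}$ for $i\ge0$.
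By (1) and \ref{shift}(2) we have $\Ext^i_R(\Omega^aM,\Omega^aM)\cong\Ext^i_R(M,M)$ for $i>0$.
Fix $h\ge1$ such that these modules vanish for all $i\ge h$.

Suppose that the conclusion fails.
Then there is an infinite set $I$ of nonnegative integers, any two of which differ by at least $h$, such that
$$
(\beta_a(M),\dots,\beta_{a+d+2}(M))=(b_0,\dots,b_{d+2})
$$
is independent of $a\in I$.

\smallskip
\emph{Step 1: coefficients of finite length.}
Let $K$ be the Koszul complex on a system of parameters, and let $\q$ be the ideal they generate.
For a sufficiently large integer $n>d$, the subcomplex of $K$ with terms $\q^{n-i}K_i$ is exact \cite[Chapter IV, A.3]{Se}.
Let $K'$ be the quotient of $K$ by this subcomplex.
Its terms have finite length and are killed by $\q^n$.

The complex $F^a\otimes_RK'$ is quasi-isomorphic to $\Omega^aM\otimes_RK$, so its homology lies in degrees $0,\dots,d$.
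Let $N^a$ be its quotient obtained by deleting the terms above degree $d$ and dividing the term of degree $d$ by the boundaries.
Then $N^a$ is quasi-isomorphic to $\Omega^aM\otimes_RK$.
Its terms are killed by $\q^n$, and their lengths are bounded independently of $a\in I$.

The terms of $\Omega^aM\otimes_RK$ are sums of copies of $\Omega^aM$, placed in homological degrees $0,\dots,d$.
Hence, for $i>0$, the module $\HH^i(\Hom_R(F^a,N^a))$ vanishes whenever $\Ext^j_R(M,M)=0$ for $i\le j\le i+d$.
Thus
\begin{equation}\label{van}
\HH^i(\Hom_R(F^a,N^a))=0\quad\text{for $i=1$ and for all $i\ge h$.}
\end{equation}
Let $\varepsilon$ be the natural surjection $N^a_0\to\HH_0(N^a)=\Omega^aM/\q\,\Omega^aM\to F_a\otimes_Rk$.

\smallskip
\emph{Step 2: a semicontinuous function.}
Set
$$
P=\textstyle\bigoplus_{i=1}^{d+2}\Hom_R(R^{b_i},R^{b_{i-1}})\otimes_RR/\q^n.
$$
After a choice of bases, the first $d+2$ differentials of $F^a$ define a point $y^a\in P$ for each $a\in I$.

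Fix $a\in I$ and write $N=N^a$.
For $j=0,1,2$ put $C^j=\bigoplus_{i=0}^d\Hom_R(R^{b_{i+j}},N_i)$.
For $y=(y_i)\in P$ and $j=0,1$, define $\delta^j_y\colon C^j\to C^{j+1}$ by
$$
(\delta^j_yf)_i=\partial^Nf_{i+1}-(-1)^jf_i\,y_{i+j+1},
$$
where $f_{d+1}=0$.
This makes sense because $\q^nN=0$.
For $a'\in I$ and $y=y^{a'}$, these maps are the differentials of $\Hom_R(F^{a'},N)$ in degrees $0$ and $1$.
Define $\varepsilon_\ast\colon C^0\to\Hom_R(R^{b_0},F_a\otimes_Rk)$ by $\varepsilon_\ast(f)=\varepsilon f_0$, and set
$$
\rho_a(y)=\ell(\im(\delta^0_y,\varepsilon_\ast))+\ell(\im\delta^1_y)-\ell(C^1).
$$
All the modules involved have length bounded independently of $a$.
By Lemma \ref{top}, there is a single Noetherian topology on $P$ for which every $\rho_a$ is lower semicontinuous.

We have $\ell(\im(\delta^0_y,\varepsilon_\ast))=\ell(\im\delta^0_y)+\ell(\varepsilon_\ast(\Ker\delta^0_y))$.
For $y=y^{a'}$ this gives
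\begin{equation}\label{rho}
\rho_a(y)=\ell(\varepsilon_\ast(\Ker\delta^0_y))-\ell(\HH^1(\Hom_R(F^{a'},N))),
\end{equation}
and $\Ker\delta^0_y$ is the module of chain maps $F^{a'}\to N$.

\smallskip
\emph{Step 3: separating the syzygies.}
Let $a'=a$.
The last term of \eqref{rho} is zero by \eqref{van}.
For the natural chain map $f\colon F^a\to F^a\otimes_RK'\to N$, the map $\varepsilon f_0$ is the projection $F_a\to F_a\otimes_Rk$, which is nonzero.
Hence $\rho_a(y^a)>0$.

Let $a'\in I$ with $a'>a$, and let $f\colon F^{a'}\to N$ be a chain map.
Up to the signs of its components, $f$ is a cocycle of degree $a'-a\ge h$ in $\Hom_R(F^a,N)$.
By \eqref{van} it is a coboundary.
So $f_0=\partial^Ng_1+g_0\partial^F$ for some maps $g_1\colon F_{a'}\to N_1$ and $g_0\colon F_{a'-1}\to N_0$.
Since $\varepsilon\partial^N=0$ and $F$ is minimal, $\varepsilon f_0=0$.
Hence $\rho_a(y^{a'})\le0$.

Thus the closed set $\{y\in P\mid\rho_a(y)\le0\}$ contains $y^{a'}$ for every $a'\in I$ with $a'>a$, and does not contain $y^a$.
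As $a$ runs through $I$, the closures of the sets $\{y^{a'}\mid a'\in I,\ a'\ge a\}$ therefore form an infinite strictly descending chain.
This is impossible in a Noetherian space.
\end{proof}

Putting our results together, we can describe the cases that remain.

\begin{cor}\label{left}
Let $R$ be a ring, and let $M$ be a nonprojective $R$-module with $\Ext^{>0}_R(M,M\oplus R)=0$.
Let $\p$ be a minimal element of the nonfree locus of $M$.
Then:
\begin{enumerate}[\rm(1)]
\item
$\depth R_\p\le1$,
\item
the completion of $R_\p$ is not the quotient of a complete seminormal local ring by a regular sequence,
\item
the Betti numbers of $M_\p$ are unbounded.
\end{enumerate}
\end{cor}

\begin{proof}
By \ref{shift}(1), $M_\p$ has infinite projective dimension.
Apply Theorem \ref{B}, Corollary \ref{deform} and Theorem \ref{betti}, respectively.
\end{proof}

Assertion (1) is due to Kimura.
We have been able neither to rule out nor to construct a module as in Corollary \ref{left}.
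Theorem \ref{betti} also leaves open the following case of the question of Christensen and Holm.

\begin{ques}
Let $R$ be a commutative local ring, and let $M$ be a module with bounded Betti numbers such that $\Ext^{\gg0}_R(M,M\oplus R)=0$.
Does $M$ have finite projective dimension?
\end{ques}

\end{document}
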